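\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{konj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}

\title[Theta lifts of Arthur type]{Theta lifts of Arthur type:\\ a sharp form of the Adams conjecture}
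\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the symplectic--even orthogonal dual pair over a nonarchimedean local field of characteristic zero. We determine which theta lifts of a representation of Arthur type are again of Arthur type, and show that the others are not unitary. Two corresponding representations of Arthur type always satisfy the Adams conjecture for a suitable parameter. This proves a conjecture of Hazeltine. For a fixed parameter, we show that the Adams conjecture is decided by the order of a single pole of the standard $L$-factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Theta lifts and Arthur packets are two of the main sources of unitary representations of classical groups. Adams \cite{Adams} predicted that they are compatible. His prediction can fail when the two groups have nearby ranks, and the aim of this paper is to account for every such failure.

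Let $F$ be a nonarchimedean local field of characteristic zero. Let $(G,H)$ be a dual pair over $F$ consisting of a symplectic group and an even orthogonal group, in either order. We write $\theta_{-\alpha}(\pi)$ for the lift to $H$ of an irreducible representation $\pi$ of $G$. Here the odd integer $\alpha$ is the amount by which the standard representation of the dual group grows. The lifts come in two towers, called going-up and going-down. The first non-zero lift on the going-down tower is $\theta_{l(\pi)}(\pi)$, for an odd integer $l(\pi)\geq -1$. We say that $\pi$ is \emph{of Arthur type} if it belongs to some local Arthur packet $\Pi_\psi$. In this introduction we suppress the splitting characters.

\begin{konj}[Adams]
If $\pi\in\Pi_\psi$, $\alpha>0$ and $\theta_{-\alpha}(\pi)\neq0$, then $\theta_{-\alpha}(\pi)$ lies in the packet of
\[
\psi_\alpha=\psi\ \oplus\ 1\otimes S_1\otimes S_\alpha .
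\]
\end{konj}

M\oe glin \cite{MoeAdams} proved this for large $\alpha$ and found counterexamples for small $\alpha$. Baki\'c and Hanzer \cite{BH} proved it on the going-up tower. On the going-down tower they showed that it holds exactly for $\alpha\geq d(\pi,\psi)$, where the threshold $d(\pi,\psi)$ is found by running a non-vanishing algorithm on M\oe glin's parameters. A representation usually lies in several packets. For symplectic $G$, Hazeltine \cite{Haz} showed that the threshold is least for the distinguished parameter $\psi^{\max}(\pi)$ of \cite{HLL22}. These papers leave three questions open.
\begin{itemize}
\item[1)] Can a lift which misses every predicted packet still be of Arthur type? The question is raised in \cite{BH}. Hazeltine \cite[\S1]{Haz} conjectured that $d(\pi,\psi^{\max}(\pi))$ is the least $\alpha_0$ such that all lifts with $\alpha\geq\alpha_0$ are of Arthur type.
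\item[2)] Can $d(\pi,\psi)$ be found without parametrizing the packet \cite[\S1]{Haz}?
\item[3)] What happens when one lifts to a smaller group \cite[Introduction]{BH}?
\end{itemize}
We answer all three. Our starting point concerns the last one.

\begin{thmA}[Theorem \ref{thmA}]
Let $\pi\in\Pi_\psi$ and $l=l(\pi)>0$. Then the first occurrence $\theta_l(\pi)$ is of Arthur type. A parameter for it is obtained from $\psi$ by replacing a summand $1\otimes S_a\otimes S_b$ such that $a+b-1=l$ with $1\otimes S_{a-1}\otimes S_{b-1}$.
\end{thmA}

Next, let $L(s,\pi)$ and $L(s,\psi)$ be the standard $L$-factors of $\pi$ and of the $L$-parameter attached to $\psi$. The answer to question 2) is the same on both towers.

\begin{thmA}[Theorem \ref{thmB}]
Let $\pi\in\Pi_\psi$ and $\alpha>0$, with $\theta_{-\alpha}(\pi)\neq0$. Then $\theta_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}$ if and only if $L(s,\pi)$ and $L(s,\psi)$ have poles of the same order at $s=\frac{\alpha+1}2$.
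\end{thmA}

Call an integer $x\geq1$ a \emph{gap} of $\pi$ if, for some $k$, the standard module of $\pi$ has more segments of length at most $k$ beginning at $x+1$ than at $x$. Let $g(\pi)$ be the largest gap, or $0$ if there is none. Our main result is

\begin{thmA}[Theorem \ref{thmC}]
Let $\pi$ be of Arthur type and $\alpha>0$, and consider the going-down tower. If $\alpha\geq 2g(\pi)+1$, then $\theta_{-\alpha}(\pi)$ lies in the packet predicted by $\psi^{\max}(\pi)$. If $\alpha<2g(\pi)+1$, then $\theta_{-\alpha}(\pi)$ is neither of Arthur type nor unitary.
\end{thmA}

This proves Hazeltine's conjecture. It also excludes isolated lifts of Arthur type below the threshold, and it computes the threshold from the $L$-parameter of $\pi$ alone. Together these theorems show that the Adams conjecture holds whenever unitarity allows it.

\begin{thmA}[Theorem \ref{thmD}]
Let $\sigma=\theta_{-\alpha}(\pi)$ with $\alpha>0$. Suppose that one of $\pi,\sigma$ is of Arthur type and that the other is unitary or of Arthur type. Then $\pi\in\Pi_\psi$ and $\sigma\in\Pi_{\psi_\alpha}$ for some $\psi$.
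\end{thmA}

Theorem \ref{thmD} also says exactly which lifts to smaller groups are of Arthur type.

The proofs use Atobe's extended multi-segments \cite{Ato22}, which were recently carried over to even orthogonal groups by Hazeltine, Liu and Lo \cite{HLL26}. To a member of a packet we attach a sequence of signs, and we show that its sign changes are exactly what obstructs the Adams conjecture. Then we locate the sign changes in the $L$-parameter. They account for the missing poles of $L(s,\pi)$, and each of them forces a congruence between two multiplicities. A lift below the threshold violates this congruence.

The proof of these facts is an induction which takes a parameter apart by means of theta lifts. This idea is due to Baki\'c and Hanzer, who call it surgery \cite[\S7.3]{BH}. We also rely on their Theorem A and on their explicit description of the correspondence \cite{BH21}; their Theorems B and C are not used. The statements about unitarity rest on the theorem of Atobe and M\'inguez \cite{AM}.

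Recent work has taken the conjecture in other directions. Hazeltine \cite{Haz26} proposes a version for ABV-packets. Hazeltine, Kumar and Tung \cite{HKT} count the packets containing the first going-up lift of a tempered representation, and Chen \cite{Chen} treats metaplectic groups. We do not consider metaplectic or unitary pairs. Also, for lifts to smaller groups other than the first occurrence, our criterion refers to the finite set of packets containing the given representation. We have not reduced it to a condition on the $L$-parameter alone.

\subsection*{Outline}
Section \ref{sec_prelim} fixes notation and states the results on Arthur packets that we quote. Section \ref{sec_conj} contains the precise theorems, and Section \ref{sec_ex} illustrates them. The combinatorial lemmas are gathered in Section \ref{sec_tech}. Theorems A--D are proved in Sections \ref{sec_A}--\ref{sec_D}. Appendix \ref{app} recalls the formulas of \cite{BH21} and derives the consequences we need.

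\section{Preliminaries and Notation}\label{sec_prelim}

\subsection{The theta correspondence}\label{subs_theta}
Let $W$ and $V$ be even-dimensional spaces over $F$, one symplectic and the other quadratic, with isometry groups $G$ and $H$. The discriminant of the quadratic spaces and an additive character of $F$ are fixed throughout. We use the splitting characters $\chi_W,\chi_V$ and the indexing of lifts from \cite[\S1.5]{BH}. We write $\chi$ for $\chi_V$ when dealing with $G$, and for $\chi_W$ when dealing with $H$. Thus $\chi$ is the discriminant character for symplectic groups and is trivial for orthogonal groups.

If $G$ is symplectic, the two towers are the two Witt towers of the given discriminant. If $G$ is orthogonal, they consist of the lifts of $\pi$ and of $\pi\otimes\det$. We do not distinguish a representation of an orthogonal group from its twist by $\det$. This is harmless, since the twist preserves packets and unitarity.

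Non-zero lifts are irreducible \cite{GT}. By the conservation relation \cite{SZ}, there is an odd integer $l(\pi)\geq-1$ such that
\[
\theta^{\down}_{\beta}(\pi)\neq0\iff\beta\leq l(\pi),\qquad
\theta^{\up}_{-\alpha}(\pi)\neq0\iff\alpha\geq l(\pi)+2 .
\]
When $l(\pi)=-1$, both towers count as going-down. For $\alpha>0$, an irreducible $\sigma$ is one of the two lifts $\theta_{-\alpha}(\pi)$ if and only if $\pi=\theta_\alpha(\sigma)$.

\subsection{Segments}
For integers $c\leq d$, the segment $[c,d]$ stands for the representation $\chi|\cdot|^{(c+d)/2}\otimes S_{d-c+1}$ of the Weil--Deligne group. Its length is $d-c+1$. It is a \emph{singleton} if $c=d$, and \emph{thick} otherwise. The \emph{segments of $\pi$} are those with $c+d>0$ that occur in the $L$-parameter $\phi_\pi$, counted with multiplicity. They are the segments of the standard module of $\pi$ on the line $\chi|\cdot|^{\mathbb Z}$. We put
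\begin{align*}
n_x(\pi)&=\text{the multiplicity of $[x,x]$ in $\phi_\pi$} &&(x\geq0),\\
N_x(k)&=\text{the number of segments of $\pi$ beginning at $x$, of length $\leq k$} &&(x\geq1),\\
p_x(\pi)&=\text{the number of segments of $\pi$ beginning at $x$} &&(x\geq1),\\
\gamma_x(\pi)&=\max_{k\geq0}\,\big(N_{x+1}(k)-N_x(k)\big)\ \geq 0 &&(x\geq1).
\end{align*}
Thus $x$ is a gap if and only if $\gamma_x(\pi)>0$. The number $\gamma_x$ counts unmatched segments in the matching which computes Jacquet modules; cf.\ \cite{LM}. We will not need this interpretation.

\subsection{Arthur packets}\label{subs_packets}
Arthur parameters are bounded on the Weil group. In a summand $\rho\otimes S_a\otimes S_b$, the factor $S_b$ belongs to the Arthur $\SL_2$. The packets are those of \cite{Art,MoeMult}. For non-quasi-split orthogonal groups we use M\oe glin's packets, as do \cite{BH,HLL26}.

Write $\psi=\psi_{\gp}\oplus\psi'$, where $\psi_{\gp}$ is the part of good parity. An $L$-parameter decomposes in the same way, and keeping only the good part defines a representation $\pi_{\gp}$; see \cite[\S2]{AM}. By M\oe glin's reduction, $\pi\in\Pi_\psi$ if and only if $\pi_{\gp}\in\Pi_{\psi_{\gp}}$ and the bad part of $\phi_\pi$ is $\phi_{\psi'}$. By \cite{BH21}, theta lifting commutes with $\pi\mapsto\pi_{\gp}$ and merely twists the bad part by $\chi_W\chi_V^{-1}$. The line $\chi|\cdot|^{\mathbb Z}$ belongs to the good part. Except in \S\ref{subs_unitary}, we may therefore assume that all parameters have good parity.

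Members of $\Pi_\psi$ have the infinitesimal character of $\phi_\psi$. In particular, if $\psi$ has no summand $\chi\otimes S_a\otimes S_b$ with $a+b$ even, they have no segments.

\subsection{Diagrams}\label{subs_diagrams}
A \emph{row} is a triple of integers $(A,B,\mu)$ with $|B|\leq A$ and $\mu\equiv a \pmod 2$, where
\[
a=A-B+1,\qquad b=A+B+1 .
\]
It stands for the summand $\chi\otimes S_a\otimes S_b$. We call $A$ its \emph{level}, $a$ its \emph{length} and $\mu$ its \emph{label}. A row of length $1$ is a \emph{singleton}. Inclusion of rows means inclusion of the intervals $[B,A]$.

A \emph{diagram} is a finite sequence of rows in an \emph{admissible} order. This means that $(A,B,\mu)$ precedes $(A',B',\mu')$ whenever $A<A'$ and $B<B'$. Any order in which the levels weakly increase is admissible, and is called a \emph{level order}. Two adjacent nested rows may be \emph{exchanged}: the smaller keeps its label $\mu'$, and the label $\mu$ of the larger becomes $2\mu'-\mu$. Exchanges connect all admissible orders. A diagram is \emph{valid} if the following conditions hold.
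\begin{enumerate}
\item[(V1)] In every admissible order, $|\mu|\leq a$ for each row, and any two adjacent rows satisfy $|\mu-\mu'|\leq|A-A'|+|B-B'|$.
\item[(V2)] In an order in which $B$ weakly increases, $|\mu|\leq b$ for each row.
\end{enumerate}
The labels of a valid diagram depend only on the order, and we regard its reorderings as the same diagram.

To form the \emph{transpose} $\D^t$, order $\D$ by increasing $B$, reverse the order, and replace each $B$ with $-B$, keeping the labels. In a level order, \emph{merging} is the replacement of two adjacent rows
\begin{equation}\label{eq_merge}
(A-1,B,\epsilon(a-1)),\ (A,A,-\epsilon)\quad\longmapsto\quad(A,B,\epsilon a)\qquad(\epsilon=\pm1),
\end{equation}
together with a change of sign of all later labels. \emph{Splitting} is the inverse operation. It applies to a row $(A,B,\epsilon a)$ with $a,b\geq2$ which is the first of its level.

Diagrams are a notation for extended multi-segments, which we take from Bo\v snjak and Stadler (see the appendix of \cite{HLL26}). The $\chi$-part $\{([A_i,B_i],l_i,\eta_i)\}$ of an extended multi-segment $\E$ becomes a diagram through
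\[
\mu_i=(-1)^{\sum_{j<i}(A_j-B_j)}\,\eta_i\,(A_i-B_i+1-2l_i).
\]
Exchange is then the row exchange of \cite{Ato22}, and merging is a union--intersection of type $3'$. Up to an overall sign, transposition is the operator $\mathit{dual}$. If $\pi=\pi(\E)\in\Pi_\psi$, we call the \emph{transpose} of this diagram, or its negative, a \emph{diagram of $(\pi,\psi)$}. Its rows stand for the summands of $\psi$ as above, so that $B=\frac{b-a}{2}$.

\begin{thm}\label{thm_packets}
\begin{enumerate}[(i)]
\item The packet $\Pi_\psi$ is parametrized by the extended multi-segments for $\psi$ which satisfy a non-vanishing condition on each cuspidal line. On the line of $\chi$ this condition is validity. The transpose of a valid diagram is valid.
\item Let $\D$ be a diagram of $(\pi,\psi)$. Let $\D'$ be obtained by merging or splitting, either in $\D$ or in $\D^t$ (transposing back afterwards). Then $\D'$ is a diagram of $(\pi,\psi')$, where $\psi'$ is the correspondingly modified parameter.
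\end{enumerate}
\end{thm}

For symplectic groups see \cite[Theorems 3.3, 3.6, 4.4, 6.2]{Ato22}, which build on \cite{Xu}, and \cite[Theorem 1.4]{HLL22} or \cite{Ato23}. For even orthogonal groups see \cite[Theorems 1.1, 1.2]{HLL26}.

\subsection{The Recipe}
Let $\D$ be a diagram in a level order, let $A\geq0$ and let $\epsilon=\pm1$. Insert the singleton $(A,A,\epsilon)$ just after the rows of level less than $A$, and replace every later label $\mu$ with $2\epsilon-\mu$. Call the result $\D_A^\epsilon$. For $\alpha=2A+1$ put
\[
\psi_\alpha=(\chi_W\chi_V^{-1}\otimes\psi)\ \oplus\ \chi_W\otimes S_1\otimes S_\alpha .
\]

\begin{thm}[M\oe glin, Baki\'c--Hanzer]\label{thm_recipe}
Let $\D$ be valid.
\begin{enumerate}[(i)]
\item Suppose that $\D$ is a diagram of $(\pi,\psi)$. The two towers can be labelled by $\epsilon=\pm1$ so that the following holds. If $\D^\epsilon_{A'}$ is valid for all $A'\geq A$, then $\theta^\epsilon_{-\alpha}(\pi)$ lies in $\Pi_{\psi_\alpha}$ and has diagram $\D_A^\epsilon$.
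\item Suppose that $\D_A^\epsilon$ is a diagram of $(\sigma,\psi_\alpha)$ and that $\D^\epsilon_{A'}$ is valid for all $A'\geq A$. Then $\sigma=\theta^\epsilon_{-\alpha}(\pi)$ for some $\pi\in\Pi_\psi$ with diagram $\D$.
\end{enumerate}
\end{thm}

Here is how this is read off from the literature. For $A\gg0$, part (i) is \cite[Theorem 5.1]{MoeAdams}; see also \cite[Proposition 2.2, Remark 2.3]{BH}. The translation from M\oe glin's parameters is the same for both types of group \cite[Theorem 1.1]{HLL26}, and it is applied to theta lifts in \cite[\S5]{HLL26} and \cite[\S3.2]{HKT}. One passes from $\D_A^\epsilon$ to $\D_{A-1}^\epsilon$ by lowering the singleton and exchanging it with rows that contain it. This is the Recipe of \cite[\S2]{BH}: the change of order formulas for $\zeta=-1$ in \cite[\S4.2]{BH} amount to $\mu\mapsto2\epsilon-\mu$. So (i) is \cite[Theorem A]{BH}.

For (ii), run the Recipe backwards, leaving the other cuspidal lines untouched, until $A\gg0$. By \cite[Corollary 2.4]{BH}, the resulting representation is a lift of some $\pi\in\Pi_\psi$. Running the Recipe for $\pi$ leads back to $\sigma$.

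\section{The Adams conjecture}\label{sec_conj}

We now state the results precisely.

\begin{thm}[Theorem A]\label{thmA}
Let $\pi\in\Pi_\psi$ and $l=l(\pi)>0$. Then $\psi$ has a summand $\chi_V\otimes S_a\otimes S_b$ with $a+b-1=l$. Choose one with $a$ minimal, replace it with $\chi_V\otimes S_{a-1}\otimes S_{b-1}$ (where $S_0=0$), and twist the result by $\chi_W\chi_V^{-1}$. The packet of this parameter contains $\theta_l(\pi)$.
\end{thm}

Put $L(s,\pi)=L(s,\phi_\pi\otimes\chi^{-1})$ and $L(s,\psi)=L(s,\phi_\psi\otimes\chi^{-1})$. A segment $[c,d]$ contributes a simple pole at $s=-d$, and $\phi_\pi$ is self-dual. So the order of the pole of $L(s,\pi)$ at an integer $x\geq1$ is $p_x(\pi)$. Likewise, the order of the pole of $L(s,\psi)$ at $x$ is
\[
p_x(\psi)=\#\{\text{rows of a diagram for $\psi$ with }B\geq x\}.
\]
Quotients of $L$-factors of this kind also occur in M\oe glin's normalization of intertwining operators \cite{MoeHol}.

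\begin{thm}[Theorem B]\label{thmB}
Let $\pi\in\Pi_\psi$. The difference $p_x(\psi)-p_x(\pi)$ is non-negative and weakly decreasing in $x\geq 1$. If $\alpha>0$ and $\theta_{-\alpha}(\pi)\neq0$, on either tower, then
\[
\theta_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}\iff p_{\frac{\alpha+1}2}(\pi)=p_{\frac{\alpha+1}2}(\psi).
\]
Thus $d^{\down}(\pi,\psi)=2x+1$, where $x$ is the largest positive integer with $p_x(\pi)\neq p_x(\psi)$, or $x=0$ if there is none.
\end{thm}

Among the parameters whose packet contains $\pi$, there is a unique one, $\psi^{\max}(\pi)$, whose $L$-parameter is greatest in the closure order \cite{HLLZ,HLL26}.

\begin{thm}[Theorem C]\label{thmC}
Let $\pi$ be of Arthur type, let $\alpha>0$ be odd, and let $\sigma=\theta_{-\alpha}^{\down}(\pi)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ is of Arthur type;
\item $\sigma\in\Pi_{\psi_\alpha}$ for some $\psi$ such that $\pi\in\Pi_\psi$;
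\item $\sigma\in\Pi_{\psi_\alpha}$ for $\psi=\psi^{\max}(\pi)$;
\item $\alpha\geq2g(\pi)+1$.
\end{enumerate}
If they fail, then $\sigma$ is not unitary.
\end{thm}

\begin{thm}[Theorem D]\label{thmD}
Let $\alpha>0$ be odd.
\begin{enumerate}[(i)]
\item Let $\sigma=\theta_{-\alpha}(\pi)\neq0$, on either tower. Suppose that one of $\pi,\sigma$ is of Arthur type and that the other is unitary or of Arthur type. Then $\pi\in\Pi_\psi$ and $\sigma\in\Pi_{\psi_\alpha}$ for some $\psi$.
\item Let $\sigma$ be of Arthur type. Then $\theta_\alpha(\sigma)$ is non-zero and of Arthur type if and only if $\sigma\in\Pi_{\psi'}$ for some $\psi'$ which contains $\chi\otimes S_1\otimes S_\alpha$ and satisfies $p_{\frac{\alpha+1}2}(\sigma)=p_{\frac{\alpha+1}2}(\psi')$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Haz}, parameters may have exponents of absolute value less than $\frac12$. Such summands belong to the bad part. So the equivalences in Theorem \ref{thmC} also hold with that definition of Arthur type.
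\end{rem}

\section{Examples}\label{sec_ex}

We take $\chi_V=\chi_W=1$ and abbreviate $1\otimes S_a\otimes S_b$ to $(a,b)$. Let $\tau_r$ be the supercuspidal representation with parameter $S_1\oplus S_3\oplus\dots\oplus S_r$ and alternating signs.

\begin{exmp}\label{ex_one}
Let $\pi$ be the representation of $\Sp_{10}$ with tempered part $\tau_5$ and the single segment $[3,3]$. It lies in the packet of $\psi=(1,1)+(3,1)+(1,7)$; see \cite[\S3]{BH}. Among positive integers, $L(s,\psi)$ has simple poles at $1,2,3$, whereas $L(s,\pi)$ has a pole only at $3$. Theorem \ref{thmB} gives $d^{\down}(\pi,\psi)=5$, in agreement with \cite{BH}. The only gap is $2$. By Theorem \ref{thmC}, the going-down lifts $\theta_{-1}(\pi)$ and $\theta_{-3}(\pi)$ lie in no packet and are not unitary.
\end{exmp}

\begin{exmp}
The first going-up lift $\pi'=\theta_{-9}^{\up}(\pi)$ of the preceding representation has tempered part $\tau_7$ and the single segment $[3,4]$. It lies in the packets of
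\[
\psi_1=(1,1)+(3,1)+(1,7)+(1,9)\qquad\text{and}\qquad\psi_2=(1,1)+(3,1)+(2,8).
\]
The first diagram is $(0,0,1),(1,-1,3),(3,3,-1),(4,4,1)$, and the second is obtained by merging the last two rows. Theorem \ref{thmB} gives the thresholds $9$ and $5$. So the going-down lifts with $\alpha=5,7$ miss the packets predicted by $\psi_1$ only because the parameter was badly chosen. Since $g(\pi')=2$, no choice helps for $\alpha=1,3$. Theorem \ref{thmA}, applied to $\psi_2$, turns $(2,8)$ into $(1,7)$ and recovers Example \ref{ex_one}.
\end{exmp}

\begin{exmp}
Let $\sigma$ be the trivial representation of $\Sp_{2n}$. Its only parameter is $(1,2n+1)$, and $l(\sigma)=2n+1$. By Theorem \ref{thmD}, the non-zero lifts $\theta_\alpha(\sigma)$ with $0<\alpha<2n+1$ are neither of Arthur type nor unitary. Thus Theorem \ref{thmA} does not extend to all lifts to smaller groups.
\end{exmp}

\section{Technical results}\label{sec_tech}

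\subsection{The sign of a level}
A row is \emph{$\epsilon$-extremal} if its label is $\epsilon a$. In a valid diagram every singleton is extremal. The \emph{standard order} is the level order in which the lengths weakly increase within each level.

For a valid diagram $\D$ and $y\geq0$, put $\sg_\D(y)=\epsilon$ if, in the standard order, the first row of level $y$ is $\epsilon$-extremal. Put $\sg_\D(y)=0$ if that row is not extremal or does not exist. An integer $x\geq1$ is a \emph{break} of $\D$ if $\sg_\D(x-1)\neq0$ and the first non-zero sign at a level $\geq x$ exists and equals $-\sg_\D(x-1)$. Let $C(\D)$ be the set of breaks.

\begin{lem}\label{lem_sign}
Let $\D$ be valid.
\begin{enumerate}[(i)]
\item Suppose that in some admissible order a row $r$ is $\epsilon$-extremal, and that neither $r$ nor any later row has level less than $y$. Then $\sg_\D(y')=\epsilon$ for some $y'$ between $y$ and the level of $r$.
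\item In any level order, $\sg_\D(y)=\epsilon$ if and only if some row of level $y$ is $\epsilon$-extremal. In that case the shortest row of level $y$ is $\epsilon$-extremal.
\end{enumerate}
\end{lem}
\begin{proof}
For adjacent nested rows of lengths $a\geq a'$, condition (V1) gives $|\mu-\mu'|\leq a-a'$ and $|\mu'|\leq a'$. So if the larger is $\epsilon$-extremal, then so is the smaller.

Two adjacent rows which violate the standard order are nested, with the larger one first. We reach the standard order by exchanging such pairs. Mark the row $r$. Whenever the marked row is the larger row of an exchange, pass the mark to the smaller one. The marked row stays $\epsilon$-extremal and its level never increases. Moreover, neither it nor any later row ever has level less than $y$. In the standard order, extremality passes from the marked row to the preceding rows of its level. This proves (i).

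Part (ii) follows from (i), since exchanges within a level do not change the label of its shortest row.
\end{proof}

\subsection{Adding and removing a singleton}
We say that a valid diagram is \emph{$(\epsilon,A)$-clear} if none of its levels $y\geq A$ has sign $-\epsilon$.

\begin{lem}\label{lem_insert}
\begin{enumerate}[(i)]
\item If $\D$ is valid and $(\epsilon,A)$-clear, then so is $\F=\D_A^\epsilon$. Moreover $\sg_\F(A)=\epsilon$, and $\sg_\F(y)=\sg_\D(y)$ for $y<A$.
\item If $\F$ is valid and $(\epsilon,A)$-clear and has a singleton of level $A$, then $\F=\D_A^\epsilon$ for a valid, $(\epsilon,A)$-clear diagram $\D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z=(A,A,\epsilon)$ and $R(\mu)=2\epsilon-\mu$. In (ii), the first row of level $A$ in the standard order is $z$. We define $\D$ by deleting it and applying $R$ to the later labels. So $\F=\D^\epsilon_A$ in both parts.

In an admissible order on $\F$, the rows of level less than $A$ precede $z$, and the rows with $B>A$ follow it. All other rows contain $z$. The exchange rule commutes with $R$, and an exchange with $z$ applies $R$ to the other row. Hence in every admissible order $z$ has label $\epsilon$. The rows before $z$ carry their labels from $\D$ in the induced order, and the rows after $z$ carry the images of those labels under $R$. For $|\mu|\leq a$ and $\mu\equiv a\pmod 2$, we have $R(\mu)\neq-\epsilon a$ and
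\begin{equation}\label{eq_R}
|R(\mu)|\leq a\iff|\mu-\epsilon|\leq a-1\iff\mu\neq-\epsilon a .
\end{equation}

(i) Fix an admissible order on $\F$. Consider a row of level $\geq A$ which comes after $z$ or immediately before it. By Lemma \ref{lem_sign}(i), it is not $(-\epsilon)$-extremal in $\D$. So \eqref{eq_R} bounds the labels after $z$. Adjacent rows other than $z$ inherit their inequality from $\D$. For a neighbour $(A',B',\mu)$ of $z$, with $\mu$ its label in $\D$ and $a'$ its length, we need
\[
|\mu-\epsilon|\leq|A'-A|+|B'-A| .
\]
If the neighbour does not contain $z$, the right side is at least $a'+1$. Otherwise it equals $a'-1$ and \eqref{eq_R} applies. This proves (V1).

For (V2), order by $B$, placing $z$ after the other rows with $B\leq A$. The labels before $z$ are those of $\D$. The rows after $z$ have $a<b$, so for them (V2) follows from (V1). The claims about signs follow from Lemma \ref{lem_sign}(ii), because $R(\mu)\neq-\epsilon a$.

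(ii) In an admissible order on $\D$, every row of level less than $A$ precedes every row with $B>A$. So we obtain an admissible order on $\F$ by inserting $z$ right after the last row of level less than $A$ (or at the start, if there is none). By Lemma \ref{lem_sign}(i), no row after $z$ is $(-\epsilon)$-extremal in $\F$. By \eqref{eq_R}, all labels of $\D$ satisfy $|\mu|\leq a$.

The only adjacent pair left to check is the one separated by $z$, say $(A',B',\mu')$ and $(A'',B'',\mu'')$, with $A'<A\leq A''$. If $B''\leq A$, move $z$ one place to the right and use (V1) for $\F$. If $B''>A$, then
\[
|A'-A''|+|B'-B''|\geq a'+a''\geq|\mu'-\mu''| .
\]
Condition (V2) and clearness follow as in (i).
\end{proof}

An $(\epsilon,A)$-clear diagram is $(\epsilon,A')$-clear for all $A'\geq A$. So Theorem \ref{thm_recipe} applies in both situations of Lemma \ref{lem_insert}.

\subsection{Splitting an extremal row}
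We need to split rows with $b=1$ as well. For this we first compute the transpose in a level order.

\begin{lem}\label{lem_transpose}
Let $\D$ be valid, with rows $(A_k,B_k,\mu_k)$ in a level order. Put $T_0=0$ and $T_k=\mu_k-T_{k-1}$. With its rows in the same order, $\D^t$ has labels $(-1)^{k-1}(T_k-T_{k-1})$. Consequently
\[
|T_k+T_{k-1}|\leq a_k,\qquad|T_k-T_{k-1}|\leq b_k,\qquad|T_k|\leq A_k+1 .
\]
\end{lem}
\begin{proof}
Attach to a label $\mu$ the reflection $R_\mu(t)=2\mu-t$. An exchange preserves the composite of these reflections, written from left to right.

Sort $\D$ by $B$ as follows. For $k=2,3,\dots$, move row $k$ to the left past the rows with larger $B$. These are contained in it, so only its own label changes. Once row $k$ is in place, let $U$ and $U'$ be the composites attached to the rows of index less than $k$ on its left and on its right. Its new label is $U'(\mu_k)$, and $UU'=R_{\mu_1}\cdots R_{\mu_{k-1}}$.

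Now transpose, and restore the original order by moving the rows to the right, starting with the largest index. Row $k$ passes exactly the rows which make up $U$, in reverse order. After transposition these are contained in it. So its label becomes
\[
UU'(\mu_k)=(-1)^{k-1}(\mu_k-2T_{k-1})=(-1)^{k-1}(T_k-T_{k-1}).
\]
The first two inequalities are (V1) for $\D$ and $\D^t$. The third follows because $a_k+b_k=2A_k+2$.
\end{proof}

\begin{lem}\label{lem_split}
Let $\D$ be a diagram of $(\pi,\psi)$, in a level order. Suppose that the first row of level $A$ is $(A,B,\epsilon a)$, with $a\geq2$. Replace this row with
\[
(A-1,B,\epsilon(a-1)),\ (A,A,-\epsilon),
\]
omitting the first of the two if $b=1$, and negate all later labels. The result $\D^s$ is a diagram of $(\pi,\psi^s)$, where $\psi^s$ has $\chi\otimes S_{a-1}\otimes S_{b-1}\oplus\chi\otimes S_1\otimes S_{2A+1}$ in place of $\chi\otimes S_a\otimes S_b$. We have $\sg_\D(A-1)\in\{0,\epsilon\}$ and
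\[
\sg_{\D^s}(y)=\begin{cases}\sg_\D(y),&y<A-1,\\ \epsilon,&y=A-1,\\ -\sg_\D(y),&y\geq A.\end{cases}
\]
In particular $C(\D^s)=C(\D)\sqcup\{A\}$.
\end{lem}
\begin{proof}
If $b\geq2$, the first claim is Theorem \ref{thm_packets}(ii).

Let $b=1$, so that $a=2A+1$ and $A\geq1$. Let $k$ be the index of the row. In the notation of Lemma \ref{lem_transpose}, we have $T_k+T_{k-1}=\epsilon(2A+1)$ and $|T_k|\leq A+1$. Also $|T_{k-1}|\leq A$, since the earlier rows have level less than $A$. Hence
\[
T_k=\epsilon(A+1),\qquad T_{k-1}=\epsilon A,\qquad k\geq2,\qquad A_{k-1}=A-1 .
\]
Equality in the last bound of that lemma forces
\[
T_{k-1}+T_{k-2}=\epsilon a_{k-1},\qquad T_{k-1}-T_{k-2}=\epsilon b_{k-1}.
\]
So in $\D^t$, rows $k-1$ and $k$ are $(A-1,-B_{k-1},(-1)^k\epsilon b_{k-1})$ and $(A,A,(-1)^{k-1}\epsilon)$. They can be merged. By Lemma \ref{lem_transpose}, merging them deletes $T_{k-1}$ from the sequence $(T_j)$. Its effect on $\D$ is to replace rows $k-1$ and $k$ with the single row
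\[
(A,B_{k-1},T_k+T_{k-2})=(A,B_{k-1},\epsilon(a_{k-1}+1)),
\]
leaving the other labels unchanged. This row has $b\geq2$, and splitting it gives $\D^s$. Both steps preserve $\pi$ by Theorem \ref{thm_packets}(ii).

In both cases $\D^s$ has an $\epsilon$-extremal row of level $A-1$, and the rows of $\D$ of level less than $A$ keep their labels. Lemma \ref{lem_sign}(ii) now gives the signs. Since $\sg_\D(A)=\epsilon$, giving level $A-1$ the sign $\epsilon$ does not change the breaks. Negating the signs from level $A$ on then adds the single break $A$.
\end{proof}

\section{Theorem A}\label{sec_A}

We prove a slightly more general statement.

\begin{prop}\label{prop_descent}
Let $\D$ be a diagram of $(\pi,\psi)$. Suppose that $\sg_\D(A)=\epsilon\neq0$ and that $\D$ is $(\epsilon,A)$-clear. Let $\chi\otimes S_a\otimes S_b$ correspond to the shortest row of level $A$. Then $\theta_{2A+1}(\pi)$ is non-zero. It lies in the packet obtained by replacing this summand with $\chi\otimes S_{a-1}\otimes S_{b-1}$ and twisting by $\chi_W\chi_V^{-1}$.
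\end{prop}
\begin{proof}
If $a=1$, apply Lemma \ref{lem_insert}(ii) and Theorem \ref{thm_recipe}(ii). If $a\geq2$, apply Lemma \ref{lem_split} in the standard order. The diagram $\D^s$ has a singleton of level $A$ and is $(-\epsilon,A)$-clear, so the first case applies to it.
\end{proof}

\begin{cor}\label{cor_l}
Let $\D$ be a diagram of $(\pi,\psi)$. Let $L$ be its highest level of non-zero sign, or $L=-1$ if there is none. Then $l(\pi)=2L+1$. If $L\geq0$, the going-down tower has label $\sg_\D(L)$.
\end{cor}
\begin{proof}
The diagram is $(\epsilon,L+1)$-clear for both values of $\epsilon$. So $\theta_{-(2L+3)}(\pi)\neq0$ on both towers, which means $l(\pi)\leq2L+1$. If $L\geq0$, Proposition \ref{prop_descent} with $A=L$ gives the reverse inequality. Finally, for $\epsilon=\sg_\D(L)$ the diagram is $(\epsilon,L)$-clear. Hence $\theta^\epsilon_{-(2L+1)}(\pi)\neq0$, and this tower is going-down.
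\end{proof}

Theorem \ref{thmA} is Proposition \ref{prop_descent} with $A=L$. We also record how breaks behave under lifting.

\begin{lem}\label{lem_breaks}
Keep the notation of Corollary \ref{cor_l}, and let $A\geq0$.
\begin{enumerate}[(i)]
\item Let $\epsilon$ label a going-down tower. Then $\D$ is $(\epsilon,A)$-clear if and only if it has no break greater than $A$. In that case $C(\D_A^\epsilon)=C(\D)$.
\item Let $\epsilon$ label the going-up tower. Then $\D$ is $(\epsilon,A)$-clear if and only if $A>L$, that is, if and only if $\theta^\epsilon_{-(2A+1)}(\pi)\neq0$. In that case $C(\D_A^\epsilon)=C(\D)\sqcup\{L+1\}$.
\end{enumerate}
In either case $C(\D)\subset[1,L]$.
\end{lem}
\begin{proof}
In (i), the last non-zero sign, if there is one, is $\epsilon$. So $-\epsilon$ occurs at a level $\geq A$ exactly when there is a break greater than $A$. In (ii), the last non-zero sign is $\sg_\D(L)=-\epsilon$. The formulas for the breaks follow from Lemma \ref{lem_insert}(i): the signs below $A$ are unchanged, level $A$ has sign $\epsilon$, and no higher level has sign $-\epsilon$.
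\end{proof}

\section{Theorem B}\label{sec_B}

The following proposition is the core of the paper. It involves an auxiliary invariant $l^\circ(\pi)$, defined in Appendix \ref{app}, which serves only to make the induction work. The reader should look at Lemmas \ref{lem_down} and \ref{lem_up} at this point.

\begin{prop}\label{prop_main}
Let $\D$ be a diagram of $(\pi,\psi)$ and let $x\geq1$.
\begin{enumerate}[(a)]
\item $p_x(\psi)-p_x(\pi)$ is the number of breaks of $\D$ which are at least $x$.
\item $\gamma_x(\pi)\leq1$. If $\gamma_x(\pi)=1$, then $x$ is a break and $\sg_\D(x)=0$.
\item If $x$ is a break, then $n_0(\pi)-n_x(\pi)$ is odd and $l^\circ(\pi)\geq2x+1$.
\end{enumerate}
\end{prop}

\subsection{Proof outline}
We first show that the proposition passes from $\D$ to $\D_A^\epsilon$, and from $\D^s$ to $\D$. This lets us split off and remove extremal rows. If there are none, we compute a sequence of lifts, as in \cite[\S7.3]{BH}, until one of the original rows becomes extremal. These lifts change neither the $p_x$ nor the $\gamma_x$.

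\subsection{Lifting and splitting}

\begin{lem}\label{lem_step}
Suppose that Proposition \ref{prop_main} holds for the diagram $\D$ of $(\pi,\psi)$, and that $\D$ is $(\epsilon,A)$-clear. Then it holds for $\sigma=\theta^\epsilon_{-(2A+1)}(\pi)$ with the diagram $\F=\D_A^\epsilon$.
\end{lem}
\begin{proof}
Note that $p_x(\psi_{2A+1})-p_x(\psi)$ is $1$ for $x\leq A$ and $0$ for $x>A$.

Suppose first that the tower is going-down. Then $C(\F)=C(\D)\subset[1,A]$, and we use Lemma \ref{lem_down}. The number $p_x(\pi)$ changes in the same way as $p_x(\psi)$, which gives (a). We have $\gamma_x(\sigma)=\gamma_x(\pi)$ for $x\neq A$. If $A\geq1$, then $\gamma_A(\sigma)=0$, because $\gamma_A(\pi)\leq1$. So every gap of $\sigma$ is a gap of $\pi$ below $A$, where the signs are unchanged. This gives (b). At a break $x$, both $n_0$ and $n_x$ increase by one, and $l^\circ$ does not decrease. This gives (c).

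Now suppose that the tower is going-up, and write $l(\pi)=2L+1$. Then $A>L$ and $C(\F)=C(\D)\sqcup\{L+1\}$, and we use Lemma \ref{lem_up}. The difference $p_x(\psi)-p_x(\pi)$ increases by one exactly for $x\leq L+1$, which gives (a).

By (b) for $\D$, the representation $\pi$ has no gaps above $L$. For $x\leq L$, neither $\gamma_x$ nor the sign of level $x$ changes. Above $L$, the only possible gap of $\sigma$ is $L+1$. It occurs only when $A\geq L+2$, and then $\gamma_{L+1}(\sigma)=1$ and $\sg_\F(L+1)=0$. This gives (b).

For (c), Lemma \ref{lem_up}(iii) shows that $n_0(\sigma)$ is odd, $l^\circ(\sigma)\geq2L+3$ and $n_{L+1}(\sigma)=0$. It remains to see that $n_x(\sigma)$ is even for $x\in C(\D)$. We use Lemma \ref{lem_up}(iv). If $n_0(\pi)$ is even, then $n_x(\pi)$ is odd and $n_x(\sigma)=n_x(\pi)-1$. If $n_0(\pi)$ is odd, then $n_x(\pi)$ is even, and $n_x(\sigma)=n_x(\pi)$ because $l^\circ(\pi)\geq2x+1$.
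\end{proof}

\begin{lem}\label{lem_unsplit}
In the situation of Lemma \ref{lem_split}, if Proposition \ref{prop_main} holds for $\D^s$, then it holds for $\D$.
\end{lem}
\begin{proof}
The representation is the same. For $x\leq A$, passing to $\D^s$ increases both $p_x(\psi)$ and the number of breaks $\geq x$ by one. For $x>A$ it changes neither. This gives (a). If $\sg_{\D^s}(x)=0$, then $x\neq A$ and $\sg_\D(x)=0$. This gives (b). Part (c) holds because $C(\D)\subset C(\D^s)$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Proposition \ref{prop_main}]
We use induction on $w(\D)=\sum(a-1)$, the sum being taken over all rows. For fixed $w(\D)$ we use induction on the number of rows. If $\D$ is empty, then $\pi$ has no segments and there is nothing to prove. Otherwise, put $\D$ in the standard order.

\medskip
\noindent\textbf{Case 1:} \emph{the first row of some level is extremal and is not a singleton.} Then $w(\D^s)<w(\D)$, and Lemma \ref{lem_unsplit} applies. This case uses the induction hypothesis only for smaller $w$.

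\medskip
\noindent\textbf{Case 2:} \emph{some level has non-zero sign, and Case 1 does not apply.} The highest such level contains a singleton. By Lemma \ref{lem_insert}(ii) and Theorem \ref{thm_recipe}(ii), $\pi$ is a lift of a representation whose diagram has the same $w$ and one row fewer. Now apply Lemma \ref{lem_step}.

\medskip
\noindent\textbf{Case 3:} \emph{all signs are zero.} Then $\D$ has no singletons and no breaks. Pick a row $(A,B,\mu)$, and choose $\epsilon$ with $\epsilon\mu\leq0$. Put $\D^{(0)}=\D$. As long as all levels $\geq j$ of $\D^{(j)}$ have sign zero, define
\[
\D^{(j+1)}=\big(\D^{(j)}\big)_j^{(-1)^j\epsilon}.
\]
These diagrams are valid by Lemma \ref{lem_insert}. For $j\leq A$, the chosen row has label $(-1)^j(\mu-2j\epsilon)$ in $\D^{(j)}$, of absolute value $|\mu|+2j$. This equals $a$ for $j=\frac{a-|\mu|}2$, and that value of $j$ is at most $A$ because $a\leq2A+1$. So the process stops at some $k\geq1$.

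The diagram $\D^{(k)}$ has a non-zero sign at some level $\geq k$, and such levels contain no singletons. It therefore falls under Case 1. Since $w(\D^{(k)})=w(\D)$, the proposition holds for $\D^{(k)}$.

Let $\pi^{(j)}$ be the successive lifts, with parameters $\psi^{(j)}$. Then $\pi^{(1)}$ is a lift $\theta_{-1}(\pi)$. For $1\leq j<k$, the highest level of $\D^{(j)}$ of non-zero sign is $j-1$, and its sign is $(-1)^{j-1}\epsilon$. By Corollary \ref{cor_l}, $\pi^{(j+1)}$ is the first going-up lift of $\pi^{(j)}$. Lemmas \ref{lem_down} and \ref{lem_up} now give
\[
p_x(\pi^{(k)})=p_x(\pi),\qquad\gamma_x(\pi^{(k)})=\gamma_x(\pi)\qquad(x\geq1).
\]
By Lemma \ref{lem_breaks}, $C(\D^{(k)})=\{1,\dots,k-1\}$. The added rows have $B=0,\dots,k-1$. So $p_x(\psi^{(k)})-p_x(\psi)$ is the number of breaks of $\D^{(k)}$ which are at least $x$. Hence (a) for $\D^{(k)}$ gives $p_x(\pi)=p_x(\psi)$.

Every break of $\D^{(k)}$ is a level of non-zero sign. Hence (b) for $\D^{(k)}$ gives $\gamma_x(\pi)=0$. Thus (a) and (b) hold for $\D$, and (c) is vacuous.
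\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\D$ be a diagram of $(\pi,\psi)$, let $\alpha=2A+1$, and let $\sigma=\theta_{-\alpha}(\pi)\neq0$. The first assertion is immediate from Proposition \ref{prop_main}(a). The same formula shows that $p_{A+1}(\pi)=p_{A+1}(\psi)$ if and only if $\D$ has no break greater than $A$. If there is no such break, then $\sigma\in\Pi_{\psi_\alpha}$ by Lemma \ref{lem_breaks} and Theorem \ref{thm_recipe}.

Suppose that $x>A$ is a break. By Lemma \ref{lem_breaks}, the tower is going-down. Assume that $\sigma\in\Pi_{\psi_\alpha}$, with diagram $\F$. By Lemma \ref{lem_down},
\[
p_y(\psi_\alpha)-p_y(\sigma)=p_y(\psi)-p_y(\pi)\qquad\text{for all }y\geq1 .
\]
So $C(\F)=C(\D)$ by Proposition \ref{prop_main}(a). By part (c), both $n_0(\pi)-n_x(\pi)$ and $n_0(\sigma)-n_x(\sigma)$ are odd. But $n_0(\sigma)=n_0(\pi)+1$ and $n_x(\sigma)=n_x(\pi)$, a contradiction.
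\end{proof}

\section{Theorem C}\label{sec_C}

\subsection{The obstruction}

\begin{lem}\label{lem_obstruction}
Let $\pi$ be of Arthur type and $0<\alpha<2g(\pi)+1$. Then $\sigma=\theta_{-\alpha}^{\down}(\pi)$ is not of Arthur type.
\end{lem}
\begin{proof}
By Proposition \ref{prop_main}(b) and (c), the difference $n_0-n_x$ is odd at every gap $x$ of every representation of Arthur type. Let $x=g(\pi)$. By Lemma \ref{lem_down}, $x$ is also a gap of $\sigma$, while $n_0(\sigma)-n_x(\sigma)=n_0(\pi)-n_x(\pi)+1$ is even.
\end{proof}

\subsection{Choosing the parameter}
By Proposition \ref{prop_main}(b), a gap is a break of every diagram of $\pi$. All other breaks can be removed.

\begin{prop}\label{prop_optimal}
Every representation $\pi$ of Arthur type lies in a packet for which the breaks of its diagram are exactly the gaps of $\pi$.
\end{prop}
\begin{proof}
We use induction on the dimension of the parameter. If $l(\pi)=-1$, no diagram of $\pi$ has breaks, by Corollary \ref{cor_l}.

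Let $l(\pi)=2A+1>0$. By Theorem \ref{thmA}, $\pi'=\theta_{2A+1}(\pi)$ is of Arthur type. Choose a diagram $\D$ of $\pi'$ whose breaks are the gaps of $\pi'$, and write $\pi=\theta^\epsilon_{-(2A+1)}(\pi')$.

We claim that $\D$ is $(\epsilon,A)$-clear. On the going-up tower this is Lemma \ref{lem_breaks}(ii). On a going-down tower, Lemma \ref{lem_obstruction} gives $g(\pi')\leq A$, because $\pi$ is of Arthur type. So $\D$ has no break greater than $A$, and Lemma \ref{lem_breaks}(i) applies.

Thus $\F=\D_A^\epsilon$ is a diagram of $\pi$. Let $x\neq A$ be one of its breaks. Either $x$ is a break of $\D$, or the tower is going-up and $x=\frac{l(\pi')+1}2<A$. In the first case $\gamma_x(\pi)=\gamma_x(\pi')>0$, by Lemmas \ref{lem_down} and \ref{lem_up}. In the second case $\gamma_x(\pi)>0$ by Lemma \ref{lem_up}(ii). So if $A$ is not a break, we are done.

If $A$ is a break, then $\sg_\F(A-1)=-\epsilon$. Move the shortest row of level $A-1$ to the end of its level. It remains $(-\epsilon)$-extremal, and it is now followed by $(A,A,\epsilon)$. Merge these two rows as in \eqref{eq_merge}. We obtain a diagram $\F'$ of $\pi$ with $(\F')^s=\F$. By Lemma \ref{lem_split}, $C(\F')=C(\F)\setminus\{A\}$, and this set consists of gaps.
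\end{proof}

\subsection{Unitarity}\label{subs_unitary}

\begin{lem}\label{lem_unitary}
Let $\pi$ be unitary. If some non-zero theta lift of $\pi$ is of Arthur type, then $\pi$ is of Arthur type.
\end{lem}
\begin{proof}
By \S\ref{subs_packets}, the bad part of $\phi_\pi$ comes from an Arthur parameter. So it suffices to show that $\pi_{\gp}$ is of Arthur type. For symplectic groups, this holds for every unitary $\pi$ by \cite[Theorem 3.1]{AM}.

For orthogonal groups we reduce to that case by a theta lift, as is done for good parity in \cite{HLL26}. Take $\beta\gg0$. Then $\theta_{-\beta}^{\down}(\pi)$ is unitary by Li's theorem on the stable range \cite{Li}. So its good part $\sigma=\theta_{-\beta}^{\down}(\pi_{\gp})$ is of Arthur type. By Theorem \ref{thm_chains}, $l(\sigma)=\beta$. Theorem \ref{thmA} now shows that $\pi_{\gp}=\theta_\beta(\sigma)$ is of Arthur type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
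Clearly (iii) implies (i). Lemma \ref{lem_obstruction} shows that (i) implies (iv). Given (iv), the diagram of Proposition \ref{prop_optimal} has no break greater than $\frac{\alpha-1}2$. Then (ii) follows from Lemma \ref{lem_breaks} and Theorem \ref{thm_recipe}.

Assume (ii), and put $x=\frac{\alpha+1}2$. The number of segments of an $L$-parameter beginning at $x$ is the dimension of the kernel of the monodromy operator on one eigenspace of Frobenius. It can only increase when we pass to an orbit in the closure. Hence $p_x(\psi^{\max}(\pi))\leq p_x(\psi)$. By Theorem \ref{thmB},
\[
p_x(\pi)\leq p_x(\psi^{\max}(\pi))\leq p_x(\psi)=p_x(\pi),
\]
and another application of Theorem \ref{thmB} gives (iii).

Finally, $\pi$ is a lift of $\sigma$. So if $\sigma$ is unitary, (i) holds by Lemma \ref{lem_unitary}.
\end{proof}

\begin{rem}
The same argument shows that $d^{\down}(\pi,\psi)$ weakly decreases as $\phi_\psi$ grows in the closure order. This recovers the monotonicity theorem of \cite{Haz}, and it applies to orthogonal $G$ as well.
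\end{rem}

\section{Theorem D}\label{sec_D}

\begin{proof}[Proof of Theorem \ref{thmD}]
Write $\alpha=2A+1$.

(i) By Lemma \ref{lem_unitary}, both representations are of Arthur type. On a going-down tower, apply Theorem \ref{thmC}. On the going-up tower any $\psi$ with $\pi\in\Pi_\psi$ will do, by Lemma \ref{lem_breaks}(ii) and Theorem \ref{thm_recipe}.

(ii) Suppose that $\pi=\theta_\alpha(\sigma)$ is non-zero and of Arthur type. Take $\psi$ as in (i) and put $\psi'=\psi_\alpha$. By Theorem \ref{thmB}, $p_{A+1}(\pi)=p_{A+1}(\psi)$. Neither side changes under the lift, by Lemmas \ref{lem_down} and \ref{lem_up}. So $\psi'$ has the required properties.

Conversely, let $\psi'$ be as in the statement, and let $\F$ be a diagram of $(\sigma,\psi')$. It has a singleton $(A,A,\epsilon)$. By Proposition \ref{prop_main}(a), it has no break greater than $A$. Hence it is $(\epsilon,A)$-clear, and Proposition \ref{prop_descent} shows that $\theta_\alpha(\sigma)$ is non-zero and of Arthur type.
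\end{proof}

\appendix
\section{Chains}\label{app}

In this appendix $\pi$ is any irreducible representation. Let $\tau$ be its tempered part, and let $m(r)$ be the multiplicity of $\chi\otimes S_r$ in the parameter $(\phi,\eta)$ of $\tau$. Thus $m(1)=n_0(\pi)$. We need two facts from \cite[Theorems 4.1, 4.3]{AG}.
\begin{itemize}
\item If $m(1)=0$, then $l(\tau)=-1$. Otherwise $l(\tau)$ is the largest odd $l$ such that $\chi\otimes S_1,\chi\otimes S_3,\dots,\chi\otimes S_l$ occur in $\phi$, with alternating values of $\eta$, and $m(1),m(3),\dots,m(l-2)$ are odd.
\item The lift $\theta_{-1}^{\down}(\tau)$ is tempered. Its parameter is obtained by twisting $\phi$ and adding one copy of $\chi\otimes S_1$. The ratios between the values of $\eta$ on the old summands $\chi\otimes S_r$ do not change.
\end{itemize}

Assume $l(\tau)>0$. A \emph{chain} is a sequence $[c_1,d_1],\dots,[c_t,d_t]$ of segments of $\pi$, possibly empty, such that
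\[
d_1=\tfrac{l(\tau)+1}2,\qquad d_{i+1}=d_i+1,\qquad c_{i+1}>c_i ,
\]
and such that $c_1\neq\frac{1-l(\tau)}2$ if $m(l(\tau))$ is even. Lengths weakly decrease along a chain. The \emph{principal chain} is formed by taking $c_1,c_2,\dots$ in turn as small as possible, for as long as possible. By induction on $i$, it has at least as many segments as any other chain, and its $i$-th segment contains the $i$-th segment of any other chain.

If $n_0(\pi)$ is even and positive, then $l(\tau)=1$ and a non-empty chain must begin with $[1,1]$. In that case every chain consists of singletons.

\begin{thm}[{\cite[Theorems 5.7, 6.7, 6.8, Remark 6.9]{BH21}; see \cite[Appendix A]{BH}}]\label{thm_chains}
Let $l(\pi)=2L+1$ and $\alpha=2A+1>0$.
\begin{enumerate}[(i)]
\item If $l(\tau)=-1$, then $l(\pi)=-1$. Otherwise $l(\pi)=l(\tau)+2t$, where $t$ is the number of segments in the principal chain.
\item To obtain $\theta_{-\alpha}^{\down}(\pi)$, replace $\tau$ with $\theta_{-1}^{\down}(\tau)$ and add the singletons $[1,1],\dots,[A,A]$.
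\item Let $A>L\geq0$. To obtain $\theta_{-\alpha}^{\up}(\pi)$, replace each segment $[c_i,d_i]$ of the principal chain with $[c_i,d_i+1]$, and add the singletons $[x,x]$ for $L+2\leq x\leq A$. If $m(l(\tau))$ is even, also add $[\frac{1-l(\tau)}2,\frac{l(\tau)+1}2]$. The new tempered part does not depend on $\alpha$.
\end{enumerate}
\end{thm}

We now define $l^\circ(\pi)$. If $n_0(\pi)=0$, put $l^\circ(\pi)=-1$. Otherwise, take whichever of $\pi$ and $\theta_{-1}^{\down}(\pi)$ has odd $n_0$, and delete all singleton segments from its standard module. Call the resulting representation $\pi^\circ$, and put $l^\circ(\pi)=l(\pi^\circ)$.

\begin{lem}\label{lem_down}
Let $\sigma=\theta^{\down}_{-(2A+1)}(\pi)$ with $A\geq0$.
\begin{enumerate}[(i)]
\item The numbers $n_x$ $(x\geq0)$ and $p_x$ $(x\geq1)$ increase by one for $x\leq A$, and are unchanged for $x>A$.
\item $\gamma_x(\sigma)=\gamma_x(\pi)$ for $x\neq A$. If $A\geq1$, then $\gamma_A(\sigma)=\max(0,\gamma_A(\pi)-1)$.
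\item $l^\circ(\sigma)\geq l^\circ(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow directly from Theorem \ref{thm_chains}(ii). Part (iii) is trivial if $n_0(\pi)=0$. If $n_0(\pi)$ is even and positive, then $\sigma^\circ=\pi^\circ$. If it is odd, then $\sigma^\circ$ is obtained from $\pi^\circ$ by adding two copies of $\chi\otimes S_1$ to the tempered parameter, without changing the ratios of the signs. This changes neither $l(\tau)$ nor the chains.
\end{proof}

\begin{lem}\label{lem_up}
Let $l(\pi)=2L+1>0$ and $\sigma=\theta^{\up}_{-(2A+1)}(\pi)$ with $A>L$.
\begin{enumerate}[(i)]
\item The number $p_x$ increases by one for $L+2\leq x\leq A$, and is unchanged for all other $x\geq1$.
\item If $A=L+1$, then $\gamma_x(\sigma)=\gamma_x(\pi)$ for all $x\geq1$. If $A\geq L+2$, this still holds for $x\neq L+1,A$, while
\[
1\leq\gamma_{L+1}(\sigma)\leq\gamma_{L+1}(\pi)+1,\qquad\gamma_A(\sigma)\leq\gamma_A(\pi).
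\]
\item $n_{L+1}(\sigma)=0$, the number $n_0(\sigma)$ is odd, and $l^\circ(\sigma)\geq2L+3$.
\item Let $1\leq x\leq L$. If $n_0(\pi)$ is even, then $n_x(\sigma)=n_x(\pi)-1$. If $n_0(\pi)$ is odd and $l^\circ(\pi)\geq2x+1$, then $n_x(\sigma)=n_x(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear from Theorem \ref{thm_chains}(iii), since the extra segment there begins at a non-positive integer.

(iii) A singleton $[L+1,L+1]$ of $\pi$ would prolong the principal chain. So there is none, and the lift does not create one. Let $\sigma_1=\theta^{\up}_{-(2L+3)}(\pi)$. It has the same tempered part and the same thick segments as $\sigma$. Moreover $n_{L+1}(\sigma_1)=0$ and $l(\sigma_1)\geq2L+3$. There are two possibilities. Either the tempered part of $\sigma_1$ already has $l\geq2L+3\geq3$, or $\sigma_1$ has a chain whose last segment is thick and ends at $L+1$. Neither can happen when $n_0$ is even. In the second case the whole chain is thick, so it is also a chain of $\sigma^\circ$. In both cases $l^\circ(\sigma)\geq2L+3$.

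(iv) If $n_0(\pi)$ is even, the principal chain is $[1,1],\dots,[L,L]$. Suppose that $n_0(\pi)$ is odd and $l^\circ(\pi)\geq2x+1$. Then either $x<d_1$, or some chain of thick segments reaches $x$. In both cases the principal chain does not contain $[x,x]$.

(ii) We first show that lengthening the principal chain preserves $\gamma_x$. Put $D(k)=N_{x+1}(k)-N_x(k)$. Lengthening a segment of length $k$ raises $D(k)$ by one if the segment begins at $x$, and lowers $D(k)$ by one if it begins at $x+1$. No other value of $D$ changes. The chain has at most one segment of each kind. If it has both, they are consecutive and of equal length, so the two changes cancel.

Suppose that it has only $[x,d]$, of length $k$. Then $[x+1,d+1]$ is not a segment of $\pi$, for otherwise it would be next in the principal chain. Hence $D(k)\leq D(k-1)-1$, and raising $D(k)$ does not change the maximum.

Suppose that it has only $[x+1,d]$, of length $k$. The preceding segment of the chain, if any, begins before $x$. So $[x,d]$ is not a segment of $\pi$, by the minimality of the $c_i$. Hence $D(k+1)\geq D(k)$, and lowering $D(k)$ does not change the maximum.

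This settles the case $A=L+1$. For $A\geq L+2$, the added singletons raise every $D(k)$ with $k\geq1$ by one when $x=L+1$, and lower it by one when $x=A$. They have no effect for other $x$. Finally, $\gamma_{L+1}(\sigma)\geq n_{L+2}(\sigma)-n_{L+1}(\sigma)\geq1$ by (iii).
\end{proof}

\end{document}
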